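\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cl}{Claim}
\newtheorem*{cor}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\medskip\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}

\begin{document}

\title[Maximal eigenvalues on $2$-forms]{Sharp bounds for all Laplace eigenvalues on $2$-forms of non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for every eigenvalue of the Laplacian on $2$-forms, on every closed non-orientable surface. On the connected sum of $h$ projective planes, the supremum of the $k$-th eigenvalue among metrics of unit area is $4\pi h+8\pi(k-1)$. It is achieved only for $h=k=1$, by the round metric. The upper bound follows from a sharp estimate on the number of negative eigenvalues of Schr\"odinger operators, which also bounds the area of one-sided minimal surfaces of any genus and index. We then show that each conformal class contains a unique maximal metric for the first eigenvalue, and we compute the infimum over all conformal classes of each conformal eigenvalue.
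\end{abstract}

\maketitle

Let $(M,g)$ be a smooth closed connected Riemannian surface. Its Hodge Laplacian $\Delta_g\ge0$ has a spectrum $0=\lambda_0<\lambda_1\le\dots$ on functions and a spectrum on $2$-forms. Together they make up the non-zero spectrum on $1$-forms. On an orientable surface the Hodge star identifies the two.

We assume from now on that $M$ is non-orientable, that is, a connected sum of $h\ge1$ projective planes. There is then no harmonic $2$-form, and the spectrum on $2$-forms is a second sequence
$$0<\mu_1(g)\le\mu_2(g)\le\dots$$
It is also the spectrum on coexact $1$-forms, and the part of the spectrum of the orientation double cover which does not come from functions on $M$. We set
$$\Omega_k(M,[g])=\sup_{\tilde g\in[g]}\mu_k(\tilde g)\Vol_{\tilde g}(M),\qquad \Omega_k(h)=\sup_{[g]}\Omega_k(M,[g]).$$
We wish to compute these numbers and to decide when they are achieved.

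\medskip For functions, such questions have a long history. Petrides \cite{Pet} proved that each conformal class contains a maximal metric for $\lambda_1$, smooth outside finitely many conical singularities. He deduced that a maximal metric exists in genus $\gamma$ when the supremum in genus $\gamma$ is larger than in genus $\gamma-1$. He also showed that, on orientable surfaces, the infimum of the first conformal eigenvalue over conformal classes is $8\pi$.

Exact values of $\sup\lambda_k\Vol$ are rare. For $k=1$ they are known on five surfaces, starting with the sphere \cite{Her} and the projective plane \cite{LY}; see the introduction of \cite{Pig} for the full list. For all $k$, the published cases are the sphere (Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP}) and the projective plane (Karpukhin \cite{Kar}). On the torus, Pigazzini \cite{Pig} recently proved the case $k=2$ of the conjecture of Kao, Lai and Osting \cite{KLO}; see also Kang \cite{Kang}. We do not settle the remaining cases of that conjecture, and we obtain no new extremal value for functions. We show that on $2$-forms the problem can be solved for all $k$ and all topological types.

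\begin{theo}\label{thm1}
For all $h\ge1$ and $k\ge1$,
$$\Omega_k(h)=4\pi h+8\pi(k-1).$$
The supremum is achieved if and only if $h=k=1$, and then only by metrics of constant curvature.
\end{theo}

The extremal configuration consists of $h$ round projective planes and $k-1$ round spheres, all of the same curvature. The upper bound is a consequence of the next theorem. For $V\in C^\infty(M)$ real, we let $N(V)$ be the number of negative eigenvalues of $\Delta_g-V$ on $2$-forms, counted with multiplicity. No sign is imposed on $V$.

\begin{theo}\label{thm2}
For every metric $g$ and every $V\in C^\infty(M)$,
$$\int_MV\,dv_g\le8\pi N(V)+4\pi h .$$
Equality holds if and only if $h=1$, $V>0$ and $Vg$ has constant curvature $\frac12$. In that case $N(V)=0$.
\end{theo}

When $N(V)=0$, the inequality only requires a conformal map of degree at most $h$ from the double cover to $\Sp^2$ which commutes with the antipodal maps. Maps of this kind are classical in the study of one-sided minimal surfaces (Ross \cite{Ross}, Ros \cite{Ros}), and we claim no novelty for that case. The difficulty is to make test functions orthogonal to an arbitrary number of eigenfunctions. The results of \cite{KNPP,Kar} avoid it by producing a maximal metric and then using the structure of harmonic two-spheres.

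We proceed directly. As in \cite{Her,YY}, the test functions come from a holomorphic map to $\Sp^2$, but we multiply this map by a weight adapted to $V$. The test functions then depend quadratically on a section of a line bundle, and a short variational argument solves the orthogonality conditions. The case $h=1$ of theorem \ref{thm2} already implies the inequality $\lambda_k\Vol\le8\pi k$ of \cite{KNPP}, as we explain at the end of the paper.

\medskip The normal bundle of a non-orientable surface in an oriented $3$-manifold is its orientation bundle, so its Jacobi operator acts on $2$-forms. This gives the following corollary. The case of stable projective planes is the inequality of Bray, Brendle, Eichmair and Neves \cite{BBEN}.

\begin{cor}
Let $M$ be minimally immersed in an oriented Riemannian $3$-manifold of scalar curvature $R$, with second fundamental form $A$ and Morse index $\operatorname{ind}(M)$. Then
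$$\int_M\left(R+|A|^2\right)dv_g\le16\pi\operatorname{ind}(M)+4\pi(h+2),$$
and the inequality is strict unless $M$ is a stable projective plane.
\end{cor}

Within a conformal class we have a counterpart of the existence theorem of \cite{Pet}, which here comes with uniqueness.

\begin{theo}\label{thm3}
For every conformal class $[g]$ on $M$, the supremum $\Omega_1(M,[g])$ is achieved by a metric which is smooth outside finitely many conical singularities. This metric is $|\nabla\Phi|^2_g\,g$, where $\Phi$ is a smooth harmonic map from $M$ to some $\RP^n$. Up to scaling, it is the only maximizer of the form $\rho g$ with $\rho\ge0$ smooth.
\end{theo}

Finally we compute the analogue of the invariants of Friedlander and Nadirashvili \cite{FN}, which were studied for functions in \cite{Pet,KM}.

\begin{theo}\label{thm4}
For all $h\ge1$ and $k\ge1$,
$$\inf_{[g]}\Omega_k(M,[g])=\begin{cases}8\pi(k-1)&\text{if $h$ is even,}\\ 8\pi(k-1)+4\pi&\text{if $h$ is odd.}\end{cases}$$
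\end{theo}

Section \ref{upper} contains the proof of theorem \ref{thm2} and of its corollary. In section \ref{all} we construct maximizing sequences and prove theorem \ref{thm1}. Theorem \ref{thm3} is proved in section \ref{conformal} and theorem \ref{thm4} in section \ref{infimum}.

\medskip Throughout, $\Sigma$ is the orientation double cover of $M$ and $\sigma$ is its deck transformation. Thus $\Sigma$ has genus $\gamma=h-1$, and $\sigma$ is antiholomorphic for the complex structure induced by $g$. A function on $\Sigma$ is \emph{even} if $f\circ\sigma=f$ and \emph{odd} if $f\circ\sigma=-f$. After division by the area form, $2$-forms on $M$ become odd functions on $\Sigma$, that is, sections of the flat orientation line bundle $\xi$ of $M$. The numbers $\mu_k(g)$ are then the min-max values of $\int|\nabla f|^2/\int f^2$ over odd functions. The numerator is conformally invariant.

\section{The upper bound}\label{upper}

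In this section all integrals are taken over $\Sigma$ with respect to the lifted metric, unless $M$ is indicated.

\subsection{Quaternionic line bundles}

We say that a Hermitian holomorphic line bundle $L$ on $\Sigma$ is \emph{quaternionic} if it carries antilinear isometries $J:L_p\to L_{\sigma(p)}$ such that $J^2=-1$ and such that the map
$$(js)(p)=J\bigl(s(\sigma(p))\bigr)$$
sends local holomorphic sections to local holomorphic sections. Then $j$ is antilinear and $j^2=-1$. With Hermitian products linear in the first variable, we have
\begin{equation}\label{sym}
\langle ja,jb\rangle=\overline{\langle a,b\rangle}\circ\sigma
\end{equation}
for all sections $a,b$. The curvature of $L$ is the function $B$ such that $\Delta_g\log|s|=B$ for non-vanishing local holomorphic sections $s$. It is even, and $\int B=2\pi\deg L$. The parity condition in the next claim is classical (see \cite{GH}).

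\begin{cl}\label{bundle}
Let $d\equiv h\pmod 2$, and let $B$ be a smooth even function with $\int B=2\pi d$. There is a quaternionic line bundle of degree $d$ and curvature $B$. If $h\ge2$, there are two such bundles which are not holomorphically isomorphic.
\end{cl}

\pf Three generic odd functions have no common zero, so there is a smooth odd map $\Sigma\to\Sp^2=\mathbb{CP}^1$. The map $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ is an antilinear lift of the antipodal map to the tautological bundle, and its square is $-1$. Pulling back gives a smooth line bundle $L_0$ on $\Sigma$ with a map $J$ as above.

Choose any Cauchy--Riemann operator $\bar\partial_0$ on $L_0$ and replace it by $\frac12(\bar\partial_0+j^{-1}\bar\partial_0j)$. Here $j$ acts on $(0,1)$-forms with values in $L_0$ by $\alpha\otimes s\mapsto\overline{\sigma^*\alpha}\otimes js$. The new operator commutes with $j$, and $L_0$ becomes quaternionic. The kernel and the cokernel of this operator carry antilinear maps of square $-1$, so they have even complex dimension. By the Riemann--Roch theorem, $\deg L_0+1-\gamma$ is even, that is, $\deg L_0\equiv h\pmod2$.

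For $p\in\Sigma$, the bundle $\mathcal O(p+\sigma(p))$ carries the antilinear involution $f\mapsto\overline{f\circ\sigma}$. Tensoring $L_0$ with a power of this bundle, with a metric averaged under the involution, gives a quaternionic bundle of degree $d$. Multiplying the norm by $e^{v}$ with $v$ even adds $\Delta_gv$ to the curvature. We can therefore arrange that the curvature is $B$.

Suppose that the class of $p+\sigma(p)$ does not depend on $p$. Differentiating Abel's relation gives $\omega+\sigma^*\omega=0$ for every holomorphic $1$-form $\omega$. The two terms have different types, so $\omega=0$, and $\gamma=0$. Hence for $h\ge2$ some bundle $\mathcal O(p+\sigma(p)-q-\sigma(q))$ is non-trivial. Tensoring with it, and adjusting the metric again, gives the second bundle. \fin

\subsection{Weighted test functions}

Let $L$ be quaternionic with curvature $B$, and let $H$ be its space of holomorphic sections. For $s\in H$ we define
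$$u(s)=\left(|s|^2-|js|^2,\ 2\langle s,js\rangle\right)\in\mathbb R\times\mathbb C=\mathbb R^3,\qquad r(s)=|s|^2+|js|^2 .$$
These are smooth functions on $\Sigma$, and $|u(s)|=r(s)$. By \eqref{sym}, $u(s)$ is odd and $r(s)$ is even.

\begin{cl}\label{identity}
For $s\in H$, the functions $u=u(s)$ and $r=r(s)$ satisfy
\begin{equation}\label{pointwise}
|\nabla u|^2=4Br^2-|\nabla r|^2-2r\Delta_gr .
\end{equation}
In particular,
\begin{equation}\label{integrated}
\int\left(|\nabla u|^2-4B|u|^2\right)=-3\int|\nabla r|^2 .
\end{equation}
\end{cl}

\pf We may assume that $s\neq0$. Put $t=js$ and $w=s/t$. Outside the zeros of $t$, the function $w$ is holomorphic, $r=|t|^2(1+|w|^2)$, and $u=rn$ with
$$n=\frac{(|w|^2-1,\,2w)}{1+|w|^2}\in\Sp^2 .$$
In an isothermal coordinate, the Euclidean quantities $|\nabla n|^2$ and $-2\Delta\log(1+|w|^2)$ are both equal to $8|w'|^2(1+|w|^2)^{-2}$. Therefore
$$|\nabla n|^2=4B-2\Delta_g\log r .$$
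We also have $|\nabla u|^2=|\nabla r|^2+r^2|\nabla n|^2$ and $r^2\Delta_g\log r=r\Delta_gr+|\nabla r|^2$. This gives \eqref{pointwise} outside a finite set, hence everywhere by continuity. Integration gives \eqref{integrated}. \fin

\subsection{The orthogonality conditions}

The next claim solves $3N$ real quadratic equations on $H$. It is related in spirit to the non-emptiness of higher rank numerical ranges, proved for a single complex matrix in \cite{LPS}.

\begin{cl}\label{balance}
Let $\varphi_1,\dots,\varphi_N$ be real smooth odd functions. If $\dim_{\mathbb C}H\ge2N+2$, there is $s\in H\setminus\{0\}$ such that
$$\int\varphi_i\,u(s)=0\quad\text{for }1\le i\le N .$$
\end{cl}

\pf For $s,x\in H$, consider the matrices
$$A_i(s,x)=\int\varphi_i\begin{pmatrix}\langle s,x\rangle&\langle s,jx\rangle\\ \langle js,x\rangle&\langle js,jx\rangle\end{pmatrix}.$$
They are real bilinear in $(s,x)$, and $A_i(x,s)=A_i(s,x)^*$. Since $\varphi_i$ is odd, \eqref{sym} gives $\int\varphi_i\langle ja,jb\rangle=-\overline{\int\varphi_i\langle a,b\rangle}$. Hence
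\begin{equation}\label{shape}
A_i(s,x)=\begin{pmatrix}\alpha&\beta\\ \bar\beta&-\bar\alpha\end{pmatrix},\qquad\alpha=\int\varphi_i\langle s,x\rangle,\quad\beta=\int\varphi_i\langle s,jx\rangle .
\end{equation}
In particular $A_i(s,s)$ is Hermitian and traceless, and it vanishes if and only if $\int\varphi_iu(s)=0$.

For $U=\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)\in SU(2)$, put $x_U=ax+b\,jx$. The column $(x_U,jx_U)$ is the image of the column $(x,jx)$ under $U$. Thus $x_U\ne0$ if $x\ne0$, and
\begin{equation}\label{equiv}
A_i(s,x_U)=A_i(s,x)U^*,\qquad A_i(x_U,x_U)=UA_i(x,x)U^* .
\end{equation}

We give $H$ its $L^2$ norm and matrices their Hilbert--Schmidt norm. Let $s$ minimize
$$F(s)=\sum_{i=1}^N\|A_i(s,s)\|^2$$
on the unit sphere of $H$, and let $m=F(s)\ge0$. We must show that $m=0$.

By \eqref{shape}, the conditions $A_i(s,x)=0$ for $1\le i\le N$ are $4N$ real linear equations in $x$. Since $\dim_{\mathbb R}H\ge4N+4$, they have a solution $x\neq0$. The average of $UA_i(x,x)U^*$ over $SU(2)$ is zero, because $A_i(x,x)$ is traceless. Using \eqref{equiv}, we may therefore replace $x$ by some $x_U$ and assume in addition that
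$$\sum_{i=1}^N\operatorname{tr}\bigl(A_i(s,s)A_i(x,x)\bigr)\le0 .$$
Changing $x$ into $-x$ if necessary, we may also assume that $\operatorname{Re}\int\langle s,x\rangle\ge0$. For $\eps>0$ we have $A_i(s+\eps x,s+\eps x)=A_i(s,s)+\eps^2A_i(x,x)$, so that
$$F(s+\eps x)\le m+\eps^4F(x).$$
On the other hand, $F$ is homogeneous of degree $4$, so
$$F(s+\eps x)\ge m\|s+\eps x\|^4\ge m+2m\eps^2\|x\|^2 .$$
Letting $\eps\to0$ gives $m=0$. \fin

\subsection{The inequality and its equality case}

We now prove theorem \ref{thm2}. Let $N=N(V)$ and $d=h+2N$. For odd functions $f$, possibly vector-valued, we set
$$Q(f)=\int\left(|\nabla f|^2-V|f|^2\right).$$
Let $\varphi_1,\dots,\varphi_N$ be an orthonormal family of odd eigenfunctions of $\Delta_g-V$ for its negative eigenvalues. Then $Q\ge0$ on the odd functions orthogonal to them.

Assume that $\int_MV\ge4\pi d$, that is, $\int V\ge8\pi d$. We can write
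$$V=4B+c,\qquad\text{with }\int B=2\pi d\text{ and }c\ge0\text{ constant}.$$
Let $L$ be any quaternionic bundle of degree $d$ and curvature $B$. One exists by claim \ref{bundle}. The Riemann--Roch theorem gives
$$\dim_{\mathbb C}H\ge d+1-\gamma=2N+2 .$$
Let $s$ be given by claim \ref{balance}, and write $u=u(s)$, $r=r(s)$. The three components of $u$ are odd and orthogonal to the $\varphi_i$. By \eqref{integrated},
\begin{equation}\label{key}
0\le Q(u)=-3\int|\nabla r|^2-c\int r^2 .
\end{equation}
Hence $c=0$. This proves that $\int_MV\le4\pi d=8\pi N+4\pi h$.

\begin{cl}\label{rigid}
If $\int_MV=4\pi d$, then $h=1$, $N=0$, $V>0$ and $Vg$ has constant curvature $\frac12$.
\end{cl}

\pf By \eqref{key}, $r$ is constant, and we normalize $s$ so that $r\equiv1$. The sections $s$ and $t=js$ have no common zero. So $w=s/t$ is a holomorphic map of degree $d$ to $\mathbb{CP}^1$, and $L\simeq w^*\mathcal O(1)$. The map $u$ is $w$ followed by the inverse stereographic projection, so it is conformal and harmonic. By \eqref{pointwise},
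\begin{equation}\label{harm}
|\nabla u|^2=V,\qquad\Delta_gu=Vu .
\end{equation}

Suppose that $h\ge2$. We apply the above to the two bundles $L_1,L_2$ of claim \ref{bundle}. We get holomorphic maps $w_1,w_2$ which both pull the round metric back to $\frac12Vg$. Near a regular point, $w_2\circ w_1^{-1}$ is an orientation-preserving local isometry of the sphere, so it extends to a rotation $\mathcal R$. By analytic continuation, $w_2=\mathcal R\circ w_1$ on $\Sigma$. Then $L_1\simeq L_2$, a contradiction. Thus $h=1$.

Next, for $x\in H$, write
$$u(s+\eps x)=u+\eps\dot u(x)+\eps^2u(x),\qquad r(s+\eps x)=1+\eps\dot r(x)+\eps^2r(x).$$
The maps $\dot u$ and $\dot r$ are real linear in $x$. Since $V=4B$, \eqref{integrated} reads
$$Q\bigl(u(s+\eps x)\bigr)=-3\int|\nabla r(s+\eps x)|^2 .$$
By \eqref{harm}, $u$ lies in the kernel of $Q$. Comparing the coefficients of $\eps^2$ gives
\begin{equation}\label{second}
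Q(\dot u(x))=-3\int|\nabla\dot r(x)|^2 .
\end{equation}

Suppose that $\dot r(x)$ is a constant $\kappa$. With $y=jx$, this means that
$$\langle x,s\rangle+\langle s,x\rangle+\langle y,t\rangle+\langle t,y\rangle=\kappa\left(\langle s,s\rangle+\langle t,t\rangle\right).$$
The linear map $a\otimes\bar b\mapsto\langle a,b\rangle$ is injective on $H\otimes\overline H$. Indeed, in a local holomorphic frame, a sum $\sum a_l(z)\overline{b_l(z')}$ which vanishes for $z=z'$ vanishes identically. The last identity therefore holds in $H\otimes\overline H$. Let $\ell$ be a complex linear form on $H$ with $\ell(s)=\ell(t)=0$. Applying it to the first factor gives $\ell(x)\bar s+\ell(y)\bar t=0$. Since $s$ and $t$ are linearly independent, $\ell(x)=0$. Hence $x\in\mathbb Cs+\mathbb Ct$.

It follows from \eqref{second} that $x\mapsto Q(\dot u(x))$ is negative definite on any real complement of $\mathbb Cs+\mathbb Ct$ in $H$. Such a complement has dimension at least $4N$. But the index of $Q$ on odd maps to $\mathbb R^3$ is $3N$. So $4N\le3N$, and $N=0$.

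Now $d=1$, so $u$ is a conformal diffeomorphism. By \eqref{harm}, $Vg$ is twice the pull-back of the unit round metric. \fin

Conversely, suppose that $Vg$ has constant curvature $\frac12$ on $\RP^2$. Then $\mu_1(Vg)=1$, so $N(V)=0$, and $\int_MV=4\pi$. This completes the proof of theorem \ref{thm2}.

\medskip To prove the corollary, take $V=\operatorname{Ric}(\nu,\nu)+|A|^2$, where $\nu$ is a local unit normal. Then $N(V)=\operatorname{ind}(M)$. The Gauss equation gives $V=\frac12(R+|A|^2)-K_g$, and $\int_MK_g=2\pi(2-h)$. It remains to apply theorem \ref{thm2}.

\section{The supremum among all metrics}\label{all}

For the constant potential $V=\mu_k(g)$, we have $N(V)\le k-1$. Theorem \ref{thm2} gives
$$\mu_k(g)\Vol_g(M)\le4\pi h+8\pi(k-1),$$
with equality only if $h=k=1$ and $g$ has constant curvature. The unit round projective plane has $\mu_1=2$ and area $2\pi$, so equality does hold in that case.

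For the lower bound we adapt the gluing construction of Colbois and El Soufi \cite{CE}. We extend the notation $\mu_i$ to all closed surfaces, possibly orientable or disconnected, using the Laplacian on sections of the orientation bundle. Each orientable component then contributes one zero eigenvalue.

\begin{cl}\label{glue}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be closed connected surfaces, and let $k\ge1$ and $\delta>0$. There is a smooth metric $\tilde g$ on $M_1\#M_2$ such that
$$\Vol_{\tilde g}\ge\Vol_{g_1}+\Vol_{g_2}-\delta,\qquad\mu_i(\tilde g)\ge\mu_i(M_1\sqcup M_2)-\delta\quad\text{for }1\le i\le k .$$
If $M_2$ is a sphere, $\tilde g$ can be taken conformal to $g_1$.
\end{cl}

\pf Choose isothermal coordinates $z_l$ centred at a point of $M_l$, for $l=1,2$. Let $X_\eps$ be the disjoint union of the surfaces $M_l\setminus\{|z_l|<\eps\}$. Gluing its two boundary circles by $z_1z_2=\eps^2$ gives a conformal structure on $M_1\#M_2$. It also gives a compatible metric $g_\eps$, which is smooth on each side of the gluing circle. If $M_2$ is a sphere, we take for $z_2$ a global conformal coordinate, and the glued conformal surface is then $(M_1,[g_1])$. By the min-max principle, $\mu_i(g_\eps)$ is at least the $i$-th Neumann eigenvalue $\mu_i^\eps$ of $X_\eps$.

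We check that $\liminf_{\eps\to0}\mu_i^\eps\ge\mu_i(M_1\sqcup M_2)$. Extend sections on $X_\eps$ harmonically to the two discs. By scaling, and by the Poincar\'e inequality on $\{\eps<|z_l|<2\eps\}$, this extension is bounded on $W^{1,2}$ uniformly in $\eps$. Take a sequence $\eps\to0$ along which $\mu_i^\eps$ converges to a finite limit $\mu$. After passing to a subsequence, the extensions of the first $i$ orthonormal Neumann eigenfunctions converge weakly in $W^{1,2}$ and strongly in $L^2$. Their limits are orthonormal. By lower semicontinuity on compact sets avoiding the two points, the Rayleigh quotient is at most $\mu$ on their span. Hence $\mu\ge\mu_i(M_1\sqcup M_2)$.

Finally, fix $\eps$ small and choose a smooth metric $\tilde g\le g_\eps$, conformal to $g_\eps$ and of nearly the same area. Decreasing the conformal factor does not decrease any eigenvalue. \fin

Consider the disjoint union of $h$ projective planes and $k-1$ spheres, all of curvature $1$. Its area is $2\pi h+4\pi(k-1)$. Its first $k-1$ eigenvalues vanish and its $k$-th eigenvalue is $2$. Applying claim \ref{glue} repeatedly gives $\Omega_k(h)\ge4\pi h+8\pi(k-1)$, which proves theorem \ref{thm1}.

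In the same way, take any metric in $[g]$, scale it so that $\mu_1=2$, and attach $k-1$ unit spheres. We obtain
\begin{equation}\label{bubbles}
\Omega_k(M,[g])\ge\Omega_1(M,[g])+8\pi(k-1).
\end{equation}

\section{Maximal metrics in a conformal class}\label{conformal}

We prove theorem \ref{thm3}. For $n\ge3$, let $\Phi_n$ minimize the Dirichlet integral among odd $W^{1,2}$ maps from $\Sigma$ to $\Sp^n$. This class is weakly closed, and it is non-empty by the proof of claim \ref{bundle}. The map $\Phi_n$ is energy minimizing on every disc which is disjoint from its image under $\sigma$. By Morrey's regularity theorem for energy minimizing maps from surfaces \cite{Mor}, it is smooth. We set $V_n=|\nabla\Phi_n|^2$, so that $\Delta_g\Phi_n=V_n\Phi_n$.

The second variation along $(\Phi_n+\eps Y)/|\Phi_n+\eps Y|$ gives
\begin{equation}\label{stable}
\int_\Sigma\left(|\nabla Y|^2-V_n|Y|^2\right)\ge0
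\end{equation}
for every smooth odd $Y:\Sigma\to\mathbb R^{n+1}$ with $Y\cdot\Phi_n=0$. We show that the maps $\Phi_n$ fail to be linearly full for large $n$. Stabilization arguments of this kind are due to Karpukhin and Stern \cite{KS}.

\begin{cl}\label{bounded}
There is $C_0$, independent of $n$, such that $V_n\le C_0$ on $\Sigma$.
\end{cl}

\pf Let $f$ be an odd function and let $P=I-\Phi_n\Phi_n^T$. Then $|P|^2=n$ and $|\nabla P|^2=2V_n$. We apply \eqref{stable} to the columns of $fP$ and sum, which gives
$$(n-2)\int_\Sigma V_nf^2\le n\int_\Sigma|\nabla f|^2 .$$
Take for $f$ a logarithmic cut-off near a point $x$, extended to an odd function. For small $\rho$, we get
\begin{equation}\label{noncon}
\int_{B_g(x,\rho)}V_n\le\frac{C}{\log\frac1\rho},
\end{equation}
where $C$ depends only on $g$.

The Bochner formula for harmonic maps into unit spheres gives $\Delta_gV_n\le2V_n^2+CV_n$, again with $C$ depending only on $g$. Suppose that $m_n=\max V_n=V_n(x_n)$ tends to $+\infty$ along a subsequence. For the metric $m_ng$, the function $v_n=V_n/m_n$ satisfies $0\le v_n\le1$, $v_n(x_n)=1$ and $\Delta v_n\le3$ for large $n$. The mean value inequality bounds the integral of $v_n$ over the unit ball from below by a positive constant. This integral is the integral of $V_n$ over $B_g(x_n,m_n^{-1/2})$, which contradicts \eqref{noncon}. \fin

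The coordinates of $\Phi_n$ span a space of odd functions on which the Rayleigh quotient of $g$ is at most $C_0$. The dimension of this space is therefore bounded independently of $n$. So for some $n$ there is a unit vector $e$ with $e\cdot\Phi_n\equiv0$. We fix this $n$ and write $\Phi=\Phi_n$ and $V=V_n$. Taking $Y=fe$ in \eqref{stable} gives
$$\int_MVf^2\le\int_M|\nabla f|^2\quad\text{for all odd }f,$$
with equality for the coordinates of $\Phi$. Thus $\mu_1(Vg)=1$.

Let $\rho\ge0$ be smooth on $M$ and not identically zero. Using the coordinates of $\Phi$ as test functions, we get
\begin{equation}\label{dual}
\mu_1(\rho g)\int_M\rho=\mu_1(\rho g)\int_M\rho\,|\Phi|^2\le\int_M|\nabla\Phi|^2=\int_MV .
\end{equation}
The smooth metrics $(V+\eps)g$ satisfy $\mu_1\ge(1+\eps/\mu_1(g))^{-1}$. Consequently
\begin{equation}\label{value}
\Omega_1(M,[g])=\int_M|\nabla\Phi|^2,
\end{equation}
and $Vg$ is maximal.

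If equality holds in \eqref{dual}, each non-zero coordinate of $\Phi$ minimizes the Rayleigh quotient of $\rho g$. Then $\Delta_g\Phi=\mu_1(\rho g)\rho\,\Phi$, so $\mu_1(\rho g)\rho=V$. This proves uniqueness.

The odd map $\Phi$ descends to a non-constant harmonic map from $M$ to $\RP^n$. The differential of a non-constant harmonic map from a surface vanishes only at isolated points and to finite order (see \cite{Sal}). As in \cite{Pet}, these points are the conical singularities of $Vg$. Theorem \ref{thm3} is proved.

\section{The infimum of $\Omega_k(M,[g])$ over all conformal classes}\label{infimum}

\subsection{The lower bound}

For $h$ even, the lower bound in theorem \ref{thm4} follows from \eqref{bubbles}. For $h$ odd, it follows from \eqref{bubbles} and the next claim.

\begin{cl}
If $h$ is odd, then $\Omega_1(M,[g])\ge4\pi$ for every $g$.
\end{cl}

\pf Let $\Phi$ be the map of section \ref{conformal}. For $a,b\in\mathbb R^{n+1}$, the pair $(a\cdot\Phi,b\cdot\Phi)$ is a section of $\xi\oplus\xi$. It has a zero, because
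$$w_2(\xi\oplus\xi)[M]=w_1(M)^2[M]\equiv\chi(M)\equiv1\pmod2 .$$
So the image of $M$ in $\RP^n$ meets every projective subspace of codimension $2$. By the Crofton formula, its area counted with multiplicity is at least $2\pi$, the area of a linear projective plane. The Dirichlet integral is at least twice the area, and we conclude with \eqref{value}. \fin

\subsection{The upper bound}

For $h=1$, the upper bound is contained in theorem \ref{thm1}. Let $h\ge2$ and $m=\lfloor h/2\rfloor$. Start from $\Sp^2$ if $h$ is even and from $\RP^2$ if $h$ is odd. Remove $2m$ disjoint discs, and join the boundary circles in pairs by $m$ flat cylinders of circumference $1$ and length $T$. When $h$ is even, glue one of the cylinders so as to reverse the orientation. This defines a conformal class $c_T$ on $M$.

We use the cut-off comparison from the proof of \cite[theorem 3.1]{Kang}. Let $g\in c_T$ and $\mu=\mu_k(g)$. Given an integer $I\ge2$, divide $[0,T]$ into $I$ equal intervals. For one of them, the corresponding portions of the $m$ cylinders have total area at most $\Vol_g(M)/I$. Choose a smooth function $0\le\eta\le1$ which equals $1$ outside these portions and vanishes near their middle circles, with slope at most $3I/T$ in the flat metric. Then
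\begin{equation}\label{cut}
\int_M\eta^2\,dv_g\ge\left(1-\frac1I\right)\Vol_g(M),\qquad\int_M|\nabla\eta|^2\,dv_g\le\frac{9mI}{T}.
\end{equation}

Let $M'$ be the surface obtained by cutting $M$ along the middle circles. We cap its boundary with discs and apply the uniformization theorem. If $h$ is odd, $M'$ embeds conformally in $\RP^2$, and we set $q=1$. If $h$ is even, $M'$ embeds conformally in a disc. Then for any $q\ge1$ we can embed $q$ disjoint copies of $M'$ conformally in $\RP^2$.

Define a smooth potential $V'$ on the round projective plane by
$$V'\,dv=\left(\mu\eta^2-\eta\Delta_g\eta\right)dv_g$$
on each copy of $M'$, and by $V'=0$ elsewhere. Let $f$ be a section of the orientation bundle of $\RP^2$, with restrictions $f_1,\dots,f_q$ to the copies. Each $\eta f_l$ defines a section of $\xi$ on $M$. Integrating by parts and using $\eta\le1$, we find
\begin{align*}
\sum_{l=1}^q\int_M\left(|\nabla(\eta f_l)|^2-\mu\eta^2f_l^2\right)dv_g
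&=\sum_{l=1}^q\int_{M'}\left(\eta^2|\nabla f_l|^2-(\mu\eta^2-\eta\Delta_g\eta)f_l^2\right)dv_g\\
&\le\int_{\RP^2}\left(|\nabla f|^2-V'f^2\right)dv .
\end{align*}
Since $\Delta_g-\mu$ has at most $k-1$ negative eigenvalues on $M$, it follows that $N(V')\le q(k-1)$. Theorem \ref{thm2} on $\RP^2$ gives
\begin{equation}\label{copies}
\mu\int_M\eta^2\,dv_g-\int_M|\nabla\eta|^2\,dv_g=\frac1q\int_{\RP^2}V'\,dv\le8\pi(k-1)+\frac{4\pi}{q}.
\end{equation}
Together with \eqref{cut}, this yields
$$\left(1-\frac1I\right)\Omega_k(M,c_T)\le8\pi(k-1)+\frac{4\pi}{q}+\frac{9mI}{T}.$$
If $h$ is even, we let $q\to+\infty$. In both cases we then take $I=\lfloor\sqrt T\rfloor$ and let $T\to+\infty$. This proves theorem \ref{thm4}. \fin

The derivation of \eqref{copies} also applies to any metric on $\Sp^2$. We take $\mu=\lambda_k$, below which there are at most $k$ eigenvalues, and for $\eta$ a logarithmic cut-off vanishing near one point. Letting $q\to+\infty$ and then shrinking the cut-off, we recover the inequality $\lambda_k\Vol\le8\pi k$ of \cite{KNPP}, as announced.

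\begin{thebibliography}{99}

\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair and A. Neves, \emph{Area-minimizing projective planes in $3$-manifolds}, Comm. Pure Appl. Math. 63 (2010).

\bibitem{CE} B. Colbois and A. El Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'}, Ann. Global Anal. Geom. 24 (2003).

\bibitem{FN} L. Friedlander and N. Nadirashvili, \emph{A differential invariant related to the first eigenvalue of the Laplacian}, Internat. Math. Res. Notices (1999).

\bibitem{GH} B. Gross and J. Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

\bibitem{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem{Kang} F. Kang, \emph{An upper bound for the second conformal eigenvalue on $2$-tori}, arXiv:2612.02700.

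\bibitem{KLO} C.-Y. Kao, R. Lai and B. Osting, \emph{Maximization of Laplace--Beltrami eigenvalues on closed Riemannian surfaces}, ESAIM Control Optim. Calc. Var. 23 (2017).

\bibitem{Kar} M. Karpukhin, \emph{Index of minimal spheres and isoperimetric eigenvalue inequalities}, Invent. Math. 223 (2021).

\bibitem{KM} M. Karpukhin and V. Medvedev, \emph{On the Friedlander--Nadirashvili invariants of surfaces}, Math. Ann. 379 (2021).

\bibitem{KNPP} M. Karpukhin, N. Nadirashvili, A. Penskoi and I. Polterovich, \emph{An isoperimetric inequality for Laplace eigenvalues on the sphere}, J. Differential Geom. 118 (2021).

\bibitem{KS} M. Karpukhin and D. Stern, \emph{Existence of harmonic maps and eigenvalue optimization in higher dimensions}, arXiv:2207.13635.

\bibitem{LPS} C.-K. Li, Y.-T. Poon and N.-S. Sze, \emph{Condition for the higher rank numerical range to be non-empty}, Linear Multilinear Algebra 57 (2009).

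\bibitem{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982).

\bibitem{Mor} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948).

\bibitem{Pet} R. Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014).

\bibitem{Pig} A. Pigazzini, \emph{The Kao--Lai--Osting conjecture for the second Laplace eigenvalue on Riemannian two-tori}, arXiv:2611.31024.

\bibitem{Ros} A. Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. 74 (2006).

\bibitem{Ross} M. Ross, \emph{Complete nonorientable minimal surfaces in $\mathbb R^3$}, Comment. Math. Helv. 67 (1992).

\bibitem{Sal} S. Salamon, \emph{Harmonic and holomorphic maps}, in Geometry Seminar ``Luigi Bianchi'' II, Lecture Notes in Math. 1164, Springer, 1985.

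\bibitem{YY} P. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa 7 (1980).

\end{thebibliography}

\end{document}
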